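\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Superlinear stochastic heat equation with spatial white noise\\ in dimension three}
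\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which superlinear diffusion coefficients $\sigma$ cause explosion in the renormalized
{\it stochastic heat equation} driven by spatial white noise on the three-dimensional torus. For
regular $\sigma$, explosion occurs only in a window of growth rates, and we locate both ends of the
window. The lower end is given by an Osgood-type integral test and lies at $z(\log z)^{1/4}$. The
upper end lies at $z\exp(c_*(\log\log z)^2)$, where $c_*$ is explicit in terms of a sharp Sobolev
constant. Above the window, solutions are global and bounded. In particular, this holds for every
polynomial $\sigma$ of degree $\gamma\ge2$, even with a polynomial drift of either sign and of degree
up to $4\gamma-3$. This degree is optimal.

\bigskip
\noindent{\it Keywords.} Global solution; explosion; stochastic heat equation; generalized parabolic
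Anderson model; superlinear growth; Lipschitz percolation.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic heat equation (SHE)
\begin{equation}\label{E:SHE}
\begin{cases}
\dfrac{\partial u(t,x)}{\partial t}=\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\,\xi(x),
& t>0,\ x\in\T^3,\\[0.8em]
u(0,\cdot)=u_0\in C(\T^3),
\end{cases}
\end{equation}
where $b$ and $\sigma$ are smooth and $\xi$ is a white noise on $\T^3=\R^3/\mathbb Z^3$. It is also
known as the {\it generalized parabolic Anderson model}. The equation is singular and has to be
renormalized. Fix a smooth, radial, compactly supported probability density $\rho$, and let
$\xi_\e=\rho_\e*\xi$ with $\rho_\e=\e^{-3}\rho(\cdot/\e)$. Set
\[
A=\sigma\sigma',\qquad c_0=\int_{\R^3}\frac{(\rho*\rho)(x)}{4\pi|x|}\,\ud x,\qquad
\mu(\e)=\frac{\log(1/\e)}{16\pi^2}.
\]
The solution $u$ is the limit, as $\e\to0$, of the classical solutions to
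\begin{equation}\label{E:Reg}
\partial_tu_\e=\Delta u_\e+b(u_\e)+\sigma(u_\e)\xi_\e-\frac{c_0}{\e}A(u_\e)-\mu(\e)\,(AA')(u_\e).
\end{equation}
The theory of regularity structures \cite{Hai14,HP15} provides this limit up to a time
$T_*\in(0,\infty]$, and $u$ is unbounded on $[0,T_*)$ when $T_*<\infty$; see Section \ref{SS:RS}. The
solution is {\it global} if $T_*=\infty$, and {\it explodes} otherwise.

\bigskip
For noises that are white in time, the effect of superlinear coefficients has been studied at length.
Dalang, Khoshnevisan and Zhang \cite{DKZ19} obtained global solutions on $[0,1]$ for
$b=O(|z|\log|z|)$ and $\sigma=o(|z|(\log|z|)^{1/4})$. Chen and Huang \cite{CH23}, whose paper is our
starting point, proved a result of this type on $\R^d$ for colored noise. Osgood-type conditions and
wider classes of initial data were treated in \cite{CFHS25,JO26}. For space-time white noise on an
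interval and $\sigma(z)=z^\gamma$, explosion is possible exactly when $\gamma>3/2$
\cite{Mue91,Mue00,Sal25}; see \cite{SZ25,SZ26} for colored noise and for superlinear drifts. Chen and
Zhang \cite{CZ26} showed that a superlinear coefficient in front of a single Brownian motion can
suppress the explosion caused by a drift. All these works rest on It\^o calculus, which is not
available for \eqref{E:SHE}.

For singular noises that do not depend on time, global existence is delicate even when $\sigma$ is
bounded. It was proved in two dimensions by Chandra, de Lima Feltes and Weber \cite{CFW24} and by
Shen, Zhu and Zhu \cite{SZZ24}. A priori bounds in the full subcritical regime are due to Esquivel and
Schwarzfischer \cite{ES26}; see also Sauer and Steele \cite{SS26}. The linear equation in dimension
three was solved by Hairer and Labb\'e \cite{HL18}. We know of no earlier explosion criterion for
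\eqref{E:SHE}, and of no global existence result for, say, $\sigma(z)=z^2$ and $b=0$.

We give such a criterion under the following regularity condition. Put
\[
\theta(z)=\frac{\sigma(z)\sigma''(z)}{\sigma'(z)^2}.
\]
This function measures how far $\sigma$ is from being linear at height $z$.

\begin{assumption}\label{A:Reg}
\begin{enumerate}[(i)]
\item For large $z$ we have $\sigma(z)>0$ and $\sigma''(z)\ge0$, and $\sigma'(z)\to\infty$ as
$z\to+\infty$. For every $k\ge0$, the function $(\frac{\sigma}{\sigma'}\frac{\ud}{\ud z})^k\theta$ is
bounded near $+\infty$. Both $\theta$ and $\sigma'\theta$ have limits in $[0,\infty]$ at $+\infty$.
\item $b(z)=o\left(\sigma(z)\sigma'(z)^3\log\sigma'(z)\right)$ as $z\to+\infty$.
\end{enumerate}
\end{assumption}

Let $S$ be the best constant in the Sobolev inequality
$S\Norm{\psi}_{L^4}^2\le\Norm{\nabla\psi}_{L^2}^2+\Norm{\psi}_{L^2}^2$ on $\R^3$. Define
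\begin{equation}\label{E:Index}
I=\int^\infty\frac{\ud z}{\sigma(z)\sigma'(z)^3(\log\sigma'(z))^2},\qquad
\kappa(z)=\frac{\log(1/\theta(z))}{\sqrt{\log\sigma'(z)}},\qquad
\kappa_c=\frac{\sqrt2\,S^2}{24\pi}\approx1.42,
\end{equation}
with $\kappa(z)=+\infty$ if $\theta(z)=0$.

\begin{theorem}\label{T:Main}
Suppose that Assumption \ref{A:Reg} holds and that $b(0)=\sigma(0)=0$. The following statements hold
almost surely, simultaneously for all nonnegative $u_0\in C(\T^3)$.
\begin{enumerate}[(a)]
\item (Slow growth) If $I=\infty$, then the solution to \eqref{E:SHE} is global.
\item (Explosion) If $I<\infty$ and $\liminf_{z\to\infty}\kappa(z)>\kappa_c$, then there is a random
$z_*<\infty$ such that the solution explodes whenever $\min u_0\ge z_*$.
\item (Fast growth) If $\limsup_{z\to\infty}\kappa(z)<\kappa_c$, then the solution is global and is
bounded on $[0,\infty)\times\T^3$.
\end{enumerate}
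\end{theorem}

The proof is given in Section \ref{S:Main}.

\begin{example}[Coefficients covered by Theorem \ref{T:Main}]
Take $b=0$, and let $\sigma$ have one of the following forms for large $z$.
(1) For $z(\log z)^a$ with $a>0$, all solutions are global if $a<1/4$, and large data explode if
$a\ge1/4$. For $z(\log z)^{1/4}(\log\log z)^{-a}$, all solutions are global if and only if $a\ge1/4$.
(2) For $z\exp(c(\log\log z)^2)$ with $c>0$, we have $\kappa(z)\to c^{-1/2}$. Large data explode if
$c<c_*$, and all solutions are bounded if $c>c_*$, where $c_*=288\pi^2/S^4$.
(3) For $z^\gamma$ with $\gamma>1$, and for $e^z$, we have $\kappa(z)\to0$, so all solutions are
bounded.
\end{example}

\begin{remark}[Why fast growth prevents explosion]
Here is the heuristic picture. Where $\sigma'(u)\approx g$, the solution feels the noise at lengths
$r\approx g^{-2}$. The noise below this length absorbs only the part $\mu(\e/r)$ of the logarithmic
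counterterm. The remaining part $\mu(r)$ damps the solution at a rate of order $g^4\log g$. The damping
is overcome only at rare peaks of the noise, which lie about $\exp(\kappa_c\sqrt{\log g})$ multiples of
$r$ apart. A solution growing on one peak spreads over about $1/\theta$ multiples of $r$ before $g$
changes by a constant factor. To keep growing, it must have reached another peak by then.
\end{remark}

\begin{remark}[Choice of renormalization]
A change of $\rho$, or of the finite parts of the renormalization constants, alters $b$ by
$O(\sigma\sigma'^3)$. Assumption \ref{A:Reg}(ii) is insensitive to this, so the thresholds do not
depend on these choices.
\end{remark}

Part (c) is a consequence of the following quantitative bound, in which solutions may have either sign.
Under its hypotheses $\sigma'$ is strictly increasing near $+\infty$, and we write $\zeta$ for its
inverse there.

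\begin{theorem}[Bounds uniform in time]\label{T:Bdd}
Suppose that Assumption \ref{A:Reg} holds and that $\limsup_{z\to\infty}\kappa(z)<\kappa_c$. For all
large $\lambda$, with probability at least $1-\exp(-(\log\lambda)^{4/3})$, every solution with
$u_0\le\zeta(\lambda)$ satisfies $u\le\zeta(\lambda^3)$ on $[0,T_*)\times\T^3$.
\end{theorem}

\begin{corollary}[Polynomial coefficients]\label{C:Poly}
Let $\sigma$ be a real polynomial of degree $\gamma\ge2$, and let $b$ be a real polynomial.
\begin{enumerate}[(a)]
\item If $\deg b\le4\gamma-3$, then almost surely the solution is global for every $u_0\in C(\T^3)$.
For deterministic $u_0$ and every $p\ge1$,
\[
\Big\|\sup_{t\ge0,\,x\in\T^3}|u(t,x)|\Big\|_{L^p(\Omega)}\le C_p\left(1+\Norm{u_0}_{L^\infty}\right)^3.
\]
\item If $\deg b>4\gamma-3$ and the leading coefficient of $b$ is positive, then almost surely all
solutions with $\min u_0$ large enough explode.
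\end{enumerate}
\end{corollary}

For instance, $\partial_tu=\Delta u+u^5+u^2\xi$ has bounded global solutions with moments of all
orders. The linear equation behaves worse in this respect: its exponential growth rate has no
exponential moments \cite{Lab19}.

Two ideas in the proofs come from earlier work. Rescaling the noise and applying the large deviation
principle of Hairer and Weber \cite{HW15} is how Hsu and Labb\'e \cite{HsL23} found the eigenvalue tails
of the linear Anderson Hamiltonian, where a constant equivalent to $S$ appears. Stationary barriers
built from Lipschitz percolation \cite{DDGHS10} were used by Dirr, Dondl and Scheutzow \cite{DDS11} to
pin interfaces. In our setting the percolation takes place in position and scale, and all scales are
driven by the same noise.

\bigskip
Two questions are left open. (1) What happens when $\kappa(z)\to\kappa_c$? (2) Does Corollary
\ref{C:Poly} have a counterpart on $\R^3$, including uniqueness?

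\medskip
Section \ref{S:Local} develops a local comparison argument. Theorem \ref{T:Bdd} and Corollary
\ref{C:Poly} are proved in Section \ref{S:Bdd}, and Theorem \ref{T:Main} in Section \ref{S:Main}. The
constants $c,C>0$ may change from line to line.

\section{Local comparison}\label{S:Local}

\subsection{Results from the theory of regularity structures}\label{SS:RS}

Let $\T_R=\R^3/R\mathbb Z^3$. We use the regularity structure of \cite[Section 3]{HP15}, with three
space variables and a noise of homogeneity $-3/2-\iota$, where $\iota>0$ is small. There are finitely
many trees $\tau$ of negative homogeneity $|\tau|$, and each contains between one and four noises.

As the noise does not depend on time, neither do the models. They are models on $\T_R$ for the kernel
$K$ obtained by integrating the truncated heat kernel in time; see \cite[Section 10.4]{Hai14} and
\cite{HL18}. This kernel is even, has small support, and differs from $1/(4\pi|x|)$ by a smooth
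function near $0$. An admissible model is determined continuously by the distributions $\Pi_x\tau$ with
$|\tau|<0$. We therefore regard models as elements of a separable Banach space $\mathfrak B$ with norm
\[
\Norm{\Pi}=\max_{|\tau|<0}\ \sup_{x,\ \lambda\le1,\ \varphi}\lambda^{-|\tau|}
\left|(\Pi_x\tau)(\varphi_x^\lambda)\right|.
\]
Here $\varphi_x^\lambda=\lambda^{-3}\varphi((\cdot-x)/\lambda)$, and $\varphi$ is supported in the unit
ball with $\Norm{\varphi}_{C^2}\le1$. The dilation $\delta\cdot\Pi$ multiplies the component of a tree
with $k$ noises by $\delta^k$. The canonical model of a smooth function $V$ is denoted by $\cL(V)$; in
particular $\cL(0)=0$. We use four known facts.

\medskip
\noindent{\bf (F1) Solution map} (\cite[Section 7]{Hai14}, \cite[Section 3]{HP15}).
A model, smooth functions $\sigma(v)$ and $F(t,x,v)$, and a continuous initial condition determine a
continuous maximal solution on $[0,T_*)\times\T_R$. It is unbounded if $T_*<\infty$. For $T<T_*$, the
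solution exists on $[0,T]$ for all nearby data and depends continuously on them in the uniform norm.
Here $\sigma$ and $F$ carry the $C^\infty_{\rm loc}$ topology. For the model $\cL(V)$, it is the
classical solution to $\partial_tv=\Delta v+\sigma(v)V+F$.

\medskip
\noindent{\bf (F2) Renormalized model} (\cite{ChH16,HS24} for the convergence, \cite{BCCH21,HP15} for
the equation). Let $\xi$ be a white noise on $\T_R$. For every small $\iota$, the BPHZ models of
$\xi_\e$ converge in every $L^p(\Omega)$ to a model $Z=Z[\xi]$. This model commutes with translations
and belongs to the Wiener chaoses of order at most four. The BPHZ model of $\xi_\e$, dilated by
$\delta$, gives the classical solution to
\[
\partial_tv=\Delta v+F+\delta\sigma(v)\xi_\e-\delta^2C_\e A(v)-\delta^4c_\e(AA')(v).
\]
With $f_\e=\rho_\e*\rho_\e$ and $G_\e=K*K*f_\e$, the constants are
\[
C_\e=\int Kf_\e,\qquad c_\e=\int K\,(K*f_\e)^2+\int Kf_\e\,(G_\e-G_\e(0)).
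\]
These are the contractions listed in \cite[Section 2]{HP15}, with $K$ in place of the heat kernel. The
constants in front of $\sigma\sigma'^3$ and $\sigma^2\sigma'\sigma''$ coincide because $K$ is even,
and these two functions add up to $AA'$.

By scaling, $C_\e-c_0/\e$ converges. The first integral in $c_\e$ equals
$(4\pi)^{-3}\cdot4\pi\log(1/\e)=\mu(\e)$ plus a convergent term. The second converges, since
$K*K+|x|/(8\pi)$ is smooth near $0$. Together with (F1), this gives the convergence of \eqref{E:Reg}.

\medskip
\noindent{\bf (F3) Large deviations} (\cite[Section 3]{HW15}).
For $V\in L^2(\T_R)$ the model $\cL(V)=\lim_\e\cL(\rho_\e*V)$ exists, and the sets
$\cK_a=\{\cL(V):\Norm{V}_{L^2}\le a\}$ are compact. The family $\delta\cdot Z$ satisfies a large
deviation principle with speed $\delta^{-2}$ and rate function
$\Pi\mapsto\inf\{\frac12\Norm{V}_{L^2}^2:\cL(V)=\Pi\}$. Hence, for $a\ge0$ and $\eta>0$, there is
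$a'>a$ such that
\begin{equation}\label{E:LDP}
\PP\left(\dist(\delta\cdot Z,\cK_a)\ge\eta\right)\le\exp\left(-\frac{a'^2}{2\delta^2}\right)
\quad\text{for all small $\delta$.}
\end{equation}

\noindent{\bf (F4) Hypercontractivity} (see \cite[Section 3.2]{LT91}).
If $Y$ is Banach-valued and belongs to the chaoses of order at most four, then
$\PP(\Norm{Y}>1)\le C\exp(-c(\E\Norm{Y})^{-1/2})$.

\medskip
We abbreviate
\[
\cN_\e^\delta[\sigma,\xi](v)=\delta\sigma(v)\xi_\e-\delta^2\frac{c_0}{\e}A(v)-\delta^4\mu(\e)(AA')(v).
\]
Facts (F1) and (F2) imply the following {\it stability property}. Take a compact family of data
$(\Pi,\sigma,F,w_0)$ whose solutions exist on $[0,T]$, and fix a tolerance. Suppose that $\delta$ is
small, that $\delta\cdot Z$ is close to $\Pi$, and that $\tilde\sigma$ is close to $\sigma$. Then the
solution to
\[
\partial_tw=\Delta w+F+\cN^\delta_\e[\tilde\sigma,\xi](w),\qquad w(0)=w_0,
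\]
is within the tolerance of the solution for $(\Pi,\sigma,F,w_0)$ on $[0,T]$. This holds for all small
$\e$ along any sequence on which the BPHZ models converge. The required closeness is uniform over the
family.

\subsection{Levels, boxes and rescaling}

From now on Assumption \ref{A:Reg}(i) is in force. For large $h$, define $z_h$ by $\sigma(z_h)=e^h$.
We call $h$ the {\it level}, and write $g(h)=\sigma'(z_h)$ and $\theta(h)$ for $\theta(z_h)$. Then
\begin{equation}\label{E:logg}
(\log g)'=\theta.
\end{equation}
In particular, $g$ changes by a bounded factor over a bounded range of levels. Put
\[
\Lambda_h(k)=1+g(h)e^{-h}(z_{h+k}-z_h),\qquad
\sigma_h(v)=e^{-h}\sigma\left(z_h+(v-1)e^h/g(h)\right).
\]
We have
\[
\Lambda_h'(k)=e^k\frac{g(h)}{g(h+k)},\qquad \frac{\Lambda_h''(k)}{\Lambda_h'(k)}=1-\theta(h+k),\qquad
\sigma_h(\Lambda_h(k))=e^k.
\]
So, for $k$ in a bounded interval, $\Lambda_h$, its inverse and $\sigma_h$ are bounded in $C^\infty$,
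uniformly in large $h$. If $\theta\to0$, then as $h\to\infty$ we have $\Lambda_h\to\exp$ in
$C^\infty_{\rm loc}(\R)$ and $\sigma_h(v)\to v$ in $C^\infty_{\rm loc}(0,\infty)$.

Fix $R\ge12$. A {\it box} is a pair $(x,r)$, where $r<1/R$ is a power of $2$ and
$x\in r\mathbb Z^3/\mathbb Z^3$. Its {\it domain} is $x+r[-R/2,R/2)^3$. The formula
$\xi^{x,r}(y)=r^{3/2}\xi(x+ry)$, $y\in[-R/2,R/2)^3$, defines a white noise on $\T_R$. Its model
$Z^{x,r}=Z^{x,r}[\xi]$ depends only on the noise in the domain. By the Cameron--Martin theorem,
$Z^{x,r}[\xi-V]$ is also defined for every deterministic smooth $V$.

Only countably many such $V$ will occur. We let $\e\to0$ along a sequence on which the model on $\T^3$
and all these local models converge almost surely, and we work on that event.

By \eqref{E:LDP} with $a=0$ and the Borel--Cantelli lemma, for each $\eta>0$ there is $c_\eta>0$ with
the following property. Almost surely, for all boxes with $r$ small enough,
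\begin{equation}\label{E:Modulus}
\Norm{\delta\cdot Z^{x,r}}\le\eta\qquad\text{whenever}\qquad\delta^2\log(1/r)\le c_\eta .
\end{equation}

Given a box, a level $h$ and a time $t_1$, define
\[
v_\e(s,y)=1+g(h)e^{-h}\left(u_\e(t_1+r^2s,x+ry)-z_h\right),\qquad\delta=g(h)\sqrt r .
\]
Thus $v_\e=\Lambda_h(k)$ means $u_\e=z_{h+k}$. Since $\mu(\e)=\mu(\e/r)+\mu(r)$, equation
\eqref{E:Reg} becomes, for $|y|\le R/3$ and small $\e$,
\begin{equation}\label{E:Rescaled}
\partial_sv_\e=\Delta v_\e+\cN^\delta_{\e/r}\left[\sigma_h,(\xi-V)^{x,r}\right](v_\e)+D_\e(y,v_\e).
\end{equation}
Here $V$ is any smooth function, and the drift $D_\e$ is smooth and satisfies
\begin{align}
D_\e(y,\Lambda_h(k))&=\Lambda_h'(k)\,r^2\left[\omega_r(h+k)+g(h+k)\,(\rho_\e*V)(x+ry)\right],
\label{E:Drift}\\
\omega_r(h)&=\frac{\sigma'b}{\sigma}(z_h)-\mu(r)\,g(h)^4\,(1+\theta(h)).\label{E:omega}
\end{align}
Under Assumption \ref{A:Reg}(ii), the first term in \eqref{E:omega} is $o(g^4\log g)$.

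\subsection{A first-contact lemma}

Where the rescaled noise is small, $u$ cannot touch a strict subsolution of the equation obtained by
dropping $\cN$ from \eqref{E:Rescaled}. The proof uses the quadratic penalization familiar from
viscosity solutions.

\begin{lemma}\label{L:Contact}
Let $\mathcal C=[-1,0]\times\{|y|\le3\}$, let $\mathcal F$ be a bounded subset of
$C^\infty(\mathcal C)$, and let $\alpha>0$. There is $\eta>0$ such that the following holds for all
large $h$. Let $(x,r)$ be a box such that
\begin{equation}\label{E:Calm}
\delta=g(h)\sqrt r\le\eta\qquad\text{and}\qquad\Norm{\delta\cdot Z^{x,r}[\xi-V]}\le\eta.
\end{equation}
Let $\varphi\in\mathcal F$ satisfy, on $\mathcal C$ and for all $k$ with $|k-h-\varphi(s,y)|\le1$,
\begin{equation}\label{E:Sub}
\partial_s\varphi-\Delta\varphi-(1-\theta(h+\varphi))|\nabla\varphi|^2
\le r^2\left[\omega_r(k)+g(k)V(x+ry)\right]-\alpha .
\end{equation}
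Let $0\le t_0<t_1<T_*$, and define $\Phi(t_1+r^2s,x+ry)=h+\varphi(s,y)$. Suppose that, on the domain of
$\Phi$, we have $u\ge z_{\Phi-\eta}$ for $t\ge t_0$ and $u\ge z_{\Phi+1}$ for $t=t_0$. Then
\[
u(t_1,x')>z_{\Phi(t_1,x')}\qquad\text{for $|x'-x|\le r$.}
\]
Symmetrically, suppose that \eqref{E:Sub} holds with $\ge$ and $+\alpha$, that $u\le z_{\Phi+\eta}$ for
$t\ge t_0$, and that $u\le z_{\Phi-1}$ for $t=t_0$. Then $u(t_1,x')<z_{\Phi(t_1,x')}$ for
$|x'-x|\le r$.
\end{lemma}

\begin{proof}
We prove the first statement; the second follows by reversing signs in the argument. Let $y'=(x'-x)/r$
and
\[
\tilde\varphi=\varphi+\alpha_1\left(\tfrac12+s-|y-y'|^2\right).
\]
Choose $\alpha_1\in(0,1/40)$, depending on $\mathcal F$ and $\alpha$, so small that replacing $\varphi$
by $\tilde\varphi$ changes the left side of \eqref{E:Sub} by at most $\alpha/2$. Multiply
$\tilde\varphi$ by a fixed cutoff that equals one for $|y|\le2$, so that it becomes a function on
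$[-1,0]\times\T_R$. Put $\bar w=\Lambda_h(\tilde\varphi)$ and
\[
F=(\partial_s-\Delta)\bar w=\Lambda_h'(\tilde\varphi)
\left[\partial_s\tilde\varphi-\Delta\tilde\varphi-(1-\theta(h+\tilde\varphi))|\nabla\tilde\varphi|^2\right].
\]
Let $w_\e$ solve
\[
\partial_sw_\e=\Delta w_\e+\cN^\delta_{\e/r}[\sigma_h,(\xi-V)^{x,r}](w_\e)+F,\qquad w_\e(-1)=\bar w(-1),
\]
on $\T_R$. After $\sigma_h$ is cut off outside a fixed-width neighborhood of the range of $\bar w$, the
data $(\sigma_h,F,\bar w(-1))$ range over a bounded, hence relatively compact, subset of $C^\infty$.
For the zero model the solution is $\bar w$. By stability, given $\alpha_2\le\alpha_1/8$, we can choose
$\eta\le\alpha_1/8$ so that, for small $\e$,
\[
w_\e=\Lambda_h(\varphi_\e)\qquad\text{with}\qquad|\varphi_\e-\tilde\varphi|\le\alpha_2 .
\]

Since $F$ is uniformly bounded, we may take $\alpha_2$ so small that $F/\Lambda_h'(\varphi_\e)$ and
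$F/\Lambda_h'(\tilde\varphi)$ differ by at most $\alpha/4$. Now apply \eqref{E:Sub} with
$k=h+\varphi_\e$. By \eqref{E:Drift}, we get $F\le D_\e(y,w_\e)$ for $|y|\le2$ and small $\e$. Hence
$w_\e$ is a subsolution of \eqref{E:Rescaled} on
\[
\mathcal C'=\{(s,y)\in\mathcal C:\ |y-y'|\le1,\ t_1+r^2s\ge t_0\}.
\]

On the side of $\mathcal C'$, and at $s=-1$, we have $\varphi_\e\le\varphi-3\alpha_1/8$. At the time
corresponding to $t_0$, we have $\varphi_\e\le\varphi+1/2$. Since $u_\e\to u$ uniformly on $[0,t_1]$,
it follows that $w_\e\le v_\e$ on the parabolic boundary of $\mathcal C'$ for small $\e$. The classical
comparison principle gives
\[
v_\e(0,y')\ge\Lambda_h\left(\varphi(0,y')+3\alpha_1/8\right).
\]
Letting $\e\to0$ completes the proof.
\end{proof}

\section{Bounds uniform in time}\label{S:Bdd}

In Sections \ref{SS:Good}--\ref{SS:Barrier} we assume the hypotheses of Theorem \ref{T:Bdd}, and write
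$\bar\kappa=\limsup_{z\to\infty}\kappa(z)\in[0,\kappa_c)$. If $\lim\theta>0$, then $\bar\kappa=0$ and
we set $a=0$. If $\lim\theta=0$, we fix $a\in(0,S)$ with $\kappa_c(a/S)^2>\bar\kappa$.

\subsection{Boxes that stop the solution}\label{SS:Good}

Let $\delta_r=\mu(r)^{-1/4}$. Let $r(h)$ be the smallest power of $2$ for which
$q=g(h)\sqrt r/\delta_r\ge1$. For large $h$ and $r=r(h)$,
\begin{equation}\label{E:rh}
m:=r^2\mu(r)g(h)^4=q^4\in[1,4],\qquad r(h)\asymp g(h)^{-2}(\log g(h))^{-1/2}.
\end{equation}

\begin{lemma}\label{L:Good}
There are $R\ge12$, $\eta>0$ and $M_0$ such that the following holds for all large $h$. Let $(x,r)$ be
a box with $r=r(h)$ and $\dist(\delta_r\cdot Z^{x,r},\cK_a)<\eta$, and let $0<t_1<T_*$. If
$u_0\le z_{h-M_0}$, and $u\le z_{h+\eta}$ on $[0,t_1]\times B(x,Rr)$, then $u(t_1,x')<z_h$ for
$|x'-x|\le r$.
\end{lemma}

\begin{proof}
Suppose first that $\lim\theta>0$, so that $\cK_a=\{0\}$. By \eqref{E:omega} and \eqref{E:rh},
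$r^2\omega_r(k)\le-c$ for $|k-h|\le1$. The claim is then the second statement of Lemma
\ref{L:Contact}, with $\varphi=0$, $V=0$ and $t_0=0$. In the rest of the proof $\theta\to0$.

\medskip
{\noindent\bf Step 1.~} We first study a linear equation. Put $\alpha=(1-a/S)/3$. Let $V$ be smooth on
$\T_R$ with $\Norm{V}_{L^2}\le qa$. By scaling,
$\Norm{\psi}_{L^4}^2\le(qS)^{-1}(\Norm{\nabla\psi}_{L^2}^2+m\Norm{\psi}_{L^2}^2)$ on $\R^3$. Take
functions $\chi_i$ on $\T_R$, each supported in a cube of side $2R/3$, with $\sum\chi_i^2=1$ and
$\sum|\nabla\chi_i|^2\le CR^{-2}$. Applying the inequality to each $\chi_i\psi$ gives, for large $R$,
\begin{equation}\label{E:Coercive}
\int_{\T_R}V\psi^2\le(1-2\alpha)\left(\Norm{\nabla\psi}_{L^2}^2+m\Norm{\psi}_{L^2}^2\right).
\end{equation}
Let $\chi:\T_R\to[0,1]$ be smooth, with $\chi=0$ for $|y|\le R/4$ and $\chi=1$ for $|y|\ge R/4+1$. Let
$w$ solve
\[
\partial_sw=\Delta w+Vw-(1-\alpha)mw+M\chi,\qquad w(0)=M .
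\]
We claim that $M\ge3$, $R$, $T$ and $c_1>0$ can be chosen, independently of $V$ and $q$, so that on
$[0,T]$
\begin{equation}\label{E:w}
c_1\le w\le c_1^{-1},\qquad w\ge3\ \text{ for }|y|=R/3,\qquad w(T,y)\le\tfrac14\ \text{ for }|y|\le1.
\end{equation}

Let $B$ be the Brownian motion with generator $\Delta$ started at $y$, and let
$J_s=\int_0^s(V(B_t)-(1-\alpha)m)\,\ud t$. By the Feynman--Kac formula,
\[
w(s,y)=M\,\E e^{J_s}+M\int_0^s\E\left[e^{J_t}\chi(B_t)\right]\ud t .
\]
Since $\sup_y\E\int_0^s|V(B_t)|\,\ud t\le Cs^{1/4}$ for $s\le1$, Khasminskii's lemma gives
$\E e^{2|J_s|}\le C$ for $s\le1$, uniformly in $R$. With the Markov property, this yields the first
bound in \eqref{E:w} once $M$ and $T$ are fixed. By Cauchy--Schwarz,
$\E[e^{J_t}\chi(B_t)]\ge c\,(\E\chi(B_t))^2$ for $t\le1$. Hence $w\ge cM$ at all times when $|y|=R/3$
and $R\ge24$: use the first term for $s\le1$ and the second for $s\ge1$. This fixes $M$.

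For the last bound, put $\psi=e^{-\alpha|y|}w$. By \eqref{E:Coercive},
\begin{align*}
\frac12\frac{\ud}{\ud s}\Norm{\psi}_{L^2}^2
&=-\Norm{\nabla\psi}_{L^2}^2+\int\left(\alpha^2+V-(1-\alpha)m\right)\psi^2+M\int\chi e^{-\alpha|y|}\psi\\
&\le-\frac\alpha2\Norm{\psi}_{L^2}^2+Ce^{-\alpha R/8}\Norm{\psi}_{L^2}.
\end{align*}
Thus $\Norm{\psi(s)}_{L^2}\le C(e^{-\alpha s/2}+e^{-\alpha R/8})$. For $|y|\le1$, the density of $B_1$
is at most $Ce^{-2\alpha|\cdot|}$. The Feynman--Kac formula over the last unit of time therefore gives
\[
w(T,y)\le C\Norm{\psi(T-1)}_{L^2}+C\sup_{t\le1}\PP(|B_t|\ge R/4)^{1/2}.
\]
This is at most $1/4$ for large $R$ and $T$, which proves \eqref{E:w}. By (F1), the bounds \eqref{E:w}
extend to the solutions for all models in $\cK_{qa}$.

\medskip
{\noindent\bf Step 2.~} We have $\delta=g(h)\sqrt r=q\delta_r$. So $\delta\to0$ as $h\to\infty$, and
$\delta\cdot Z^{x,r}$ is within $4\eta$ of $\cK_{qa}$. Modify $\sigma_h$ outside $[c_1/2,2/c_1]$ so
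that it converges to the identity in $C^\infty_{\rm loc}(\R)$. Let $w_\e$ solve
\[
\partial_sw_\e=\Delta w_\e+\cN^\delta_{\e/r}[\sigma_h,\xi^{x,r}](w_\e)-(1-\alpha)mw_\e+M\chi,
\qquad w_\e(0)=M.
\]
By stability, for small $\eta$, large $h$ and small $\e$, the function $w_\e$ is within $c_1/2\le1/8$
of a function satisfying \eqref{E:w}.

Take $V=0$ in \eqref{E:Rescaled}. Its drift equals $-(m+o(1))v$ for $v\in[c_1/2,2/c_1]$, as
$h\to\infty$. So $w_\e$ is a supersolution of \eqref{E:Rescaled}. Shift time so that $s=T$ corresponds
to $t_1$, and compare $v_\e$ with $w_\e$ on $|y|\le R/3$, $\max(0,T-t_1/r^2)\le s\le T$.

On the side of this cylinder, and at $s=0$, we have $v_\e\le2<w_\e$. If the cylinder starts at the time
corresponding to $t=0$, then $v_\e\le\Lambda_h(-M_0)<c_1/2$ there, provided $e^{-M_0}<c_1/4$. The
comparison principle gives $v_\e(T,y)\le1/2$ for $|y|\le1$. Since $\Lambda_h(0)=1$, the lemma follows.
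\end{proof}

We fix $R$, $\eta$ and $M_0$ as in this lemma. A box is called {\it bad} if
$\dist(\delta_r\cdot Z^{x,r},\cK_a)\ge\eta$.

\subsection{A decoupling lemma}

Nested boxes are not independent. The next lemma shows that a model depends only weakly on the noise in
a set of small volume.

\begin{lemma}\label{L:Decouple}
For a Borel set $E\subset\T_R$, let $Z_E$ be the conditional expectation in $\mathfrak B$ of $Z$ given
the noise outside $E$. Then $\PP(\Norm{Z-Z_E}>1)\le C\exp(-c|E|^{-c})$.
\end{lemma}

\begin{proof}
By (F4) and Jensen's inequality, it suffices to show that $\E\Norm{Z-Z'}\le C|E|^c$, where $Z'$ is
obtained by resampling the noise in $E$. Let $P_x\tau=(\Pi_x\tau)(x+\cdot)$, viewed in the dual
$H^{-2}$ of $H_0^2(B(0,1))$. Consider the Hilbert norm
\[
\Norm{Z}_H^2=\sum_{|\tau|<0}\int_{\T_R}\Norm{P_x\tau}_{H^{-2}}^2\,\ud x .
\]
Let $\mathrm D$ be the Malliavin derivative. By translation invariance, $\E\Norm{\mathrm D_yZ}_H^2$ is
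constant in $y$. Its integral over $\T_R$ is at most $4\E\Norm{Z}_H^2$, since $Z$ has chaos order at
most four. The Gaussian Poincar\'e inequality for the noise in $E$ gives
\begin{equation}\label{E:Hilbert}
\E\Norm{Z-Z'}_H^2\le2\int_E\E\Norm{\mathrm D_yZ}_H^2\,\ud y\le C|E|.
\end{equation}

It remains to interpolate. Let $X=\Norm{Z-Z'}_H$. Let $M\ge1$ bound the norms of both models, including
their maps $\Gamma$, with $\iota/2$ in place of $\iota$. By (F2), we may take $M$ to have all moments.
Near $x$, the distribution $\Pi_x\tau$ has $C^{-7/4}$ norm at most $CM^2$. Also
$\Pi_{x'}\tau-\Pi_x\tau=\Pi_x(\Gamma_{xx'}\tau-\tau)$. Hence $x\mapsto P_x\tau\in H^{-2}$ is H\"older
continuous, with a fixed exponent and constant $CM^3$. Averaging over balls of radius $\lambda\le1$
gives
\[
\sup_x\Norm{P_x\tau-P_x'\tau}_{H^{-2}}\le C\left(M^3\lambda^c+\lambda^{-3/2}X\right).
\]
If $X\le1$, a suitable $\lambda$ makes the right side at most $CM^3X^c$.

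In the norm of $\mathfrak B$, we use this estimate for test functions of scale at least $\lambda_0$,
and the bound $M$ for smaller scales. We obtain
\[
\Norm{Z-Z'}\le C\left(\lambda_0^{-7/2}M^3X^c+\lambda_0^{\iota/2}M\right).
\]
Optimizing in $\lambda_0$ gives $\Norm{Z-Z'}\le CM^3X^c$, which also holds trivially for $X>1$. Now
apply \eqref{E:Hilbert} and H\"older's inequality.
\end{proof}

\subsection{A Lipschitz barrier -- Proof of Theorem \ref{T:Bdd}}\label{SS:Barrier}

\begin{proof}[Proof of Theorem \ref{T:Bdd}]
Let $a'>a$ be given by \eqref{E:LDP} for the tolerance $\eta/3$. Put $\kappa_2=\kappa_c(a'/S)^2$. Then
$\kappa_2>\bar\kappa$, and we fix $\kappa_1\in(\bar\kappa,\kappa_2)$. To each large level we assign the
length
\[
\ell(h)=g(h)^{-2}\exp\left(\kappa_1\sqrt{\log g(h)}\right).
\]
By \eqref{E:logg} and $\kappa_1>\bar\kappa$, for large $h$,
\begin{equation}\label{E:ell}
-\ell'(h)\ge\theta(h)\ell(h)\ge g(h)^{-2}.
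\end{equation}

A {\it cell} of generation $j$ is a set $W=U\times[2^{-j},2^{1-j}]$, where $U\subset\T^3$ is a closed
dyadic cube of side $2^{-j}$. The boxes {\it attached} to $W$ are the boxes $(x,r(h))$ with
$\ell(h)\in[2^{-j},2^{1-j}]$ and $\dist(x,U)\le r(h)$. A cell is {\it bad} if a bad box is attached to
it.

Put $L_j=\frac12j\log2$. For attached boxes, $\log g(h)\sim L_j$ and $\log(1/r)\sim2L_j$, and
$2^jr=\exp(-(\kappa_1+o(1))\sqrt{L_j})$. Since $1/(2\delta_r^2)=\sqrt{\log(1/r)}/(8\pi)$, we obtain
\begin{equation}\label{E:Count}
\begin{aligned}
\#\{\text{boxes attached to }W\}&\le\exp\left((3\kappa_1+o(1))\sqrt{L_j}\right),\\
\PP\left(\dist(\delta_r\cdot Z^{x,r},\cK_a)\ge\eta/3\right)&\le\exp\left(-(3\kappa_2+o(1))\sqrt{L_j}\right).
\end{aligned}
\end{equation}
Moreover, $r(h)/\ell(h)$ is comparable to a decreasing function. So if boxes of sizes $r$ and $r'$ are
attached to generations $j<j'$, then $r'\le C2^{j-j'}r$.

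Let $\mathcal G_n$ be the event that there is a $1$-Lipschitz function $f:\T^3\to[2^{-2n},2^{-n}]$
whose graph meets no bad cell. In Steps 1--3 we show that, for large $n$,
\begin{equation}\label{E:Gn}
\PP(\mathcal G_n^c)\le\exp\left(-c\,n^{3/2}/(\log n)^2\right).
\end{equation}

{\noindent\bf Step 1.~} We show that failure of $\mathcal G_n$ produces a long chain of bad cells. Start
with $f\equiv2^{-n}$. Whenever the graph of $f$ meets a bad cell $U\times[2^{-j},2^{1-j}]$ with $j<2n$,
replace $f$ by
\[
\min\left(f,\ 2^{-j-1}+\dist(\cdot,U)\right).
\]
The function stays $1$-Lipschitz with values in $[2^{-2n},2^{-n}]$, and its graph never meets that cell
again. So the procedure stops. If $\mathcal G_n$ fails, the final graph meets a bad cell of generation
at least $2n$.

Each cell encountered meets either the initial graph or the cone of a cell treated earlier. Tracing
back, we find distinct bad cells $W_1,\dots,W_N$, with cubes $U_i$ and generations $j_i\in[n,2n+1]$,
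such that
\[
j_1\le n+1,\qquad j_N\ge2n,\qquad j_{i+1}\le j_i+2,\qquad\dist(U_i,U_{i+1})\le2^{1-j_{i+1}}.
\]
Call any sequence of distinct cells with these properties a {\it chain}. Its length satisfies
$N\ge n/2$.

The numbers $2+j_i-j_{i+1}$ are nonnegative and have sum at most $2N$. So, given $j_1$, there are at
most $8^N$ sequences of generations. Given $W_i$ and $j_{i+1}$, there are at most $10^3$ choices of
$W_{i+1}$. There are at most $9\cdot8^n$ choices of $W_1$. Hence the number of chains of length $N$ is
at most $C^N$.

\medskip
{\noindent\bf Step 2.~} We thin out a chain of bad cells. Let $d=\lceil(\log n)^2\rceil$. At least
$N/(64d)$ of the cells have the same generation modulo $d$ and the same three spatial indices modulo
$4$. Choose a bad box attached to each of them.

For large $n$, the domain of a box attached to $U\times[2^{-j},2^{1-j}]$ has diameter less than
$2^{-j}/10$ and lies within $2^{-j}/10$ of $U$. So the chosen domains of one generation $j$ are more
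than $2^{-j}$ apart, and each chosen domain meets at most one chosen domain of each smaller generation.
At most $n$ generations occur. Therefore at least half of the chosen domains meet at most $2n$ chosen
domains of larger generation.

Keeping only these, we obtain a family of at least $N/(128d)$ bad boxes, attached to distinct cells of
the chain, with the following properties:
\begin{itemize}
\item domains of the same generation are disjoint, and different generations differ by at least $d$;
\item each domain meets at most $2n$ domains of larger generation in the family.
\end{itemize}
We call any family of attached boxes with these two properties {\it sparse}.

\medskip
{\noindent\bf Step 3.~} Fix a deterministic sparse family. For a box $(x,r)$ in it, let $E$ be the part
of its domain covered by the domains of larger generation in the family, rescaled to $\T_R$. Then
$|E|\le Cn8^{-d}$. By Lemma \ref{L:Decouple},
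\begin{equation}\label{E:Tiny}
\PP\left(\Norm{Z^{x,r}-Z^{x,r}_E}>1\right)\le\exp\left(-e^{cd}\right).
\end{equation}
At most $e^{Cn}$ boxes are attached to the generations $n,\dots,2n+1$. So at most $e^{Cn^2}$ pairs of a
box and a set $E$ arise from all sparse families together. Since $e^{cd}$ exceeds every power of $n$,
outside an event of probability $e^{-n^2}$ we have $\Norm{Z^{x,r}-Z_E^{x,r}}\le1$ for all these pairs.
In that case, as $\delta_r\le\eta/3$, every bad box of a sparse family satisfies
\begin{equation}\label{E:Indep}
\dist\left(\delta_r\cdot Z_E^{x,r},\cK_a\right)\ge2\eta/3 .
\end{equation}

For a fixed sparse family the events \eqref{E:Indep} are independent, because they depend on the noise
in disjoint sets. By \eqref{E:Count} and \eqref{E:Tiny}, each has probability at most
$\exp(-(3\kappa_2+o(1))\sqrt{L_j})$. As $\kappa_1<\kappa_2$, summing this bound over the boxes attached
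to a cell leaves a factor of at most $e^{-c\sqrt n}$. Summing also over the chains and their subsets
gives
\[
\PP(\mathcal G_n^c)\le e^{-n^2}+\sum_{N\ge n/2}(2C)^N\exp\left(-\frac{c\sqrt n\,N}{128d}\right).
\]
This proves \eqref{E:Gn}.

\medskip
{\noindent\bf Step 4.~} Take $n=\lceil\frac52\log_2\lambda\rceil$. For large $\lambda$, \eqref{E:Gn}
gives $\PP(\mathcal G_n^c)\le\exp(-(\log\lambda)^{4/3})$. On $\mathcal G_n$, define the continuous
function $H=\ell^{-1}\circ f$. Since $\ell=g^{-2+o(1)}$, we have $g(H-M_0)\ge\lambda$ and
$g(H)\le\lambda^3$ everywhere. So it suffices to prove that $u(t,x)<z_{H(x)}$ for all $x$ and all
$t<T_*$, whenever $u_0\le\zeta(\lambda)$.

Suppose that equality first occurs at $(t_1,x')$. Put $h=H(x')$ and $r=r(h)$, and choose a box $(x,r)$
with $|x-x'|\le r$. This box is attached to a cell containing $(x',f(x'))$, so it is not bad. On
$B(x,Rr)$ we have $f\ge\ell(h)-(R+1)r$. By \eqref{E:ell} and \eqref{E:rh}, this is at least
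$\ell(h+\eta)$ for large $h$. Hence $u\le z_{h+\eta}$ on $[0,t_1]\times B(x,Rr)$. Lemma \ref{L:Good}
now gives $u(t_1,x')<z_h$, a contradiction.
\end{proof}

\subsection{Polynomial coefficients -- Proof of Corollary \ref{C:Poly}}

\begin{proof}[Proof of Corollary \ref{C:Poly}]
Equation \eqref{E:Reg} is unchanged when $(\sigma,\xi)$ is replaced by $(-\sigma,-\xi)$. So we may
assume that the leading coefficient of $\sigma$ is positive. Then Assumption \ref{A:Reg}(i) holds, with
$\theta\to1-1/\gamma$ and $\sigma\sigma'^3\asymp z^{4\gamma-3}$.

(a) Assumption \ref{A:Reg}(ii) holds and $\kappa(z)\to0$. The function $-u$ solves an equation of the
same kind, so Theorem \ref{T:Bdd} applies to both $u$ and $-u$. Since
$\zeta(\lambda)\asymp\lambda^{1/(\gamma-1)}$, we obtain the following for large $z$. With probability
at least $1-2\exp(-c(\log z)^{4/3})$, every solution with $\Norm{u_0}_{L^\infty}\le z$ satisfies
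$|u|\le Cz^3$ on $[0,T_*)$, and is therefore global. Letting $z\to\infty$ gives global existence, and
integrating in $z$ gives the moment bound.

(b) Take $\eta$ from Lemma \ref{L:Contact} for $\alpha=1$ and the functions $\varphi=s+s_0$,
$|s_0|\le1$. For large $h$, choose a power of two $r\asymp g(h)^{-2}(\log g(h))^{-1}$ with
$g(h)^2r\log(1/r)\le c_\eta$. By \eqref{E:Modulus}, every box of size $r$ satisfies \eqref{E:Calm} with
$V=0$, once $h$ exceeds a random level. Since $\deg b-1>4(\gamma-1)$, we have
$r^2\omega_r(k)\to\infty$ as $h\to\infty$, uniformly for $|k-h|\le3$.

Suppose that $u(t_0)\ge z_h$, and put $\Phi=h-1+(t-t_0)/r^2$. By Lemma \ref{L:Contact}, there is no
first contact between $u$ and $z_\Phi$ up to time $t_0+2r^2$. So $u(t_0+2r^2)\ge z_{h+1}$, unless the
solution has already exploded. These time increments are summable over $h,h+1,h+2,\dots$, and hence
$T_*<\infty$.
\end{proof}

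\section{Proof of Theorem \ref{T:Main}}\label{S:Main}

For part (b) we need the shape of a nearly optimal peak of the noise, together with a subsolution that
grows on it. The subsolution must become steeper away from the peak. This allows us to work there at
scales where \eqref{E:Modulus} applies. Write $\jb y=(1+|y|^2)^{1/2}$.

\begin{lemma}\label{L:Profile}
Let $a>S$ and $\nu\in(0,1)$. There are $\alpha\in(0,1)$, a function $V\in C_c^\infty(\R^3)$ with
$\Norm{V}_{L^2}\le a$, and a smooth radially decreasing function $\Psi\le0$ such that
\begin{equation}\label{E:Profile}
\Delta\Psi+|\nabla\Psi|^2+V\ge1+3\alpha\jb y^{2\nu},\qquad
|\nabla^k\Psi|\le C_k\jb y^\nu\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The constant $S$ is attained by a smooth, positive, radially decreasing solution $Q$ of
$\Delta Q-Q+Q^3=0$; see \cite{Wei83}. Multiplying the equation by $Q$ shows that
$\Norm{Q^2}_{L^2}=S$. The radial equation gives $|\nabla\log Q|\to1$ at infinity. By Harnack's
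inequality and interior estimates, all derivatives of $\log Q$ of positive order are bounded.

Put $P=\jb y^{1+\nu}$ and $\Psi=\log(Q/Q(0))-\alpha_0P$. Then
\[
\Delta\Psi+|\nabla\Psi|^2=1-Q^2+\alpha_0\left(2|\nabla\log Q|\,|\nabla P|-\Delta P\right)
+\alpha_0^2|\nabla P|^2 .
\]
The bracket tends to infinity with $|y|$. So it is at least $2-V_0$ for some $V_0\in C_c^\infty$ that
does not depend on $\alpha_0$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and
$(1-\chi)Q^2\le\alpha_0$, and let $V=\chi Q^2+\alpha_0V_0$. Then
$\Delta\Psi+|\nabla\Psi|^2+V\ge1+\alpha_0+\alpha_0^2|\nabla P|^2$. Also $\Norm{V}_{L^2}\le a$ when
$\alpha_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Since $0$ solves \eqref{E:Reg}, the comparison principle gives $u\ge0$. Part (c) therefore follows from
Theorem \ref{T:Bdd} by letting $\lambda\to\infty$. For parts (a) and (b) we take $R=12$, and note that
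\[
I=\int^\infty\frac{\ud h}{g(h)^4(\log g(h))^2}.
\]

{\noindent\bf Step 1.~} We prove (a). Take $\eta$ from Lemma \ref{L:Contact} for $\alpha=1/2$ and the
functions $\varphi=s+s_0$, $1\le s_0\le2$. Choose a power of two
$r\asymp g(h)^{-2}(\log g(h))^{-1}$ with $g(h)^2r\log(1/r)\le c_\eta$. For large $h$, all boxes of size
$r$ satisfy \eqref{E:Calm} with $V=0$, and $r^2\omega_r(k)\le1/2$ for $|k-h|\le3$.

Suppose that $u(t_0)\le z_h$, and put $\Phi=h+1+(t-t_0)/r^2$. The second statement of Lemma
\ref{L:Contact} excludes a first contact between $u$ and $z_\Phi$ up to time $t_0+r^2$. So
$u\le z_{h+2}$ on $[t_0,t_0+r^2]\cap[0,T_*)$. When $I=\infty$, the sum of $r^2$ over the levels
$h,h+2,h+4,\dots$ diverges. Thus $u$ is bounded on every bounded subinterval of $[0,T_*)$, and
$T_*=\infty$.

\bigskip
{\noindent\bf Step 2.~} We turn to (b), where $\theta\to0$, and first choose the parameters. Fix
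$S<a<a_1<a_2$ and $\nu\in(0,1)$ such that
\[
\kappa_c(a_2/S)^2<\liminf_{z\to\infty}\kappa(z),\qquad(1+\nu)a_1^2<a_2^2 .
\]
Take $\alpha$, $V$ and $\Psi$ from Lemma \ref{L:Profile}. By Assumption \ref{A:Reg}, either
$g\theta\to\infty$ (Case A) or $g\theta$ is bounded (Case B). For a large integer $n$, put $L=\log n$
and
\[
\bar\delta^{\,2}=\begin{cases}4\pi/\sqrt{2L}&\text{in Case A},\\ a_2^2/(3L)&\text{in Case B},\end{cases}
\qquad\bar r=\frac{\bar\delta^{\,2}}{n^2},\qquad
D=\exp\Big(\frac{a_1^2}{6\bar\delta^{\,2}}\Big),\qquad
N=\exp\Big(\frac{a_2^2}{6\bar\delta^{\,2}}\Big).
\]
Then $D^{1+\nu}=o(N)$. In Case A we have $N=\exp(\kappa_c(a_2/S)^2\sqrt L)$, and in Case B we have
$N=\sqrt n$. In both cases $\theta=o(1/N)$ at the levels where $n/2\le g\le2n$. By \eqref{E:logg}, if
$n\le g(h)<n+1$, then
\begin{equation}\label{E:Flat}
g(k)=(1+o(1))\,n\qquad\text{uniformly for $|k-h|\le2N$.}
\end{equation}

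Let $\bar r/(4D)\le r\le\bar r$. In Case A, $\log(1/r)\sim2L$, so $\bar\delta^{\,4}\mu(r)\to1$. In Case
B, $\log(1/r)\le3L$, so $\bar\delta^{\,4}\mu(r)\to0$. For such $r$, and $k$ as in \eqref{E:Flat},
formula \eqref{E:omega} gives
\begin{equation}\label{E:Damp}
\bar r^{\,2}\omega_r(k)\ge-1-o(1).
\end{equation}

{\noindent\bf Step 3.~} We show that peaks are dense at the scale $D\bar r$. Let $\eta>0$ be a constant
independent of $n$, to be fixed in Step 4. Take a regular grid in $\T^3$ with spacing between
$7L^{2/\nu}\bar r$ and $8L^{2/\nu}\bar r$. For a grid point $x_0$, put
\[
V_{x_0}(x)=\frac1{n\bar r^{\,2}}V\Big(\frac{x-x_0}{\bar r}\Big),\qquad\text{so that}\quad
\Norm{V_{x_0}}_{L^2}\le a/\bar\delta .
\]
Call $x_0$ a {\it peak} if $\Norm{(2\bar\delta)\cdot Z^{x,r}[\xi-V_{x_0}]}\le\eta$ for all boxes with
\[
\bar r/(2L^2)\le r\le\bar r,\qquad|x-x_0|\le2L^{2/\nu}\bar r .
\]

There are at most $L^C$ such boxes. By \eqref{E:LDP}, the event $G$ defined in the same way with $\xi$
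in place of $\xi-V_{x_0}$ has probability at least $1/2$. By the Cameron--Martin formula and Jensen's
inequality,
\[
\PP(x_0\text{ is a peak})=e^{-\Norm{V_{x_0}}_{L^2}^2/2}\,\E\left[1_Ge^{-\xi(V_{x_0})}\right]
\ge\frac12\exp\Big(-\frac{a^2}{2\bar\delta^{\,2}}-\frac{2a}{\bar\delta}\Big).
\]
These events are independent for different grid points. A ball of radius $D\bar r/2$ contains at least
$cD^3L^{-6/\nu}$ grid points. Since $a_1>a$, the probability that it contains no peak is at most
$\exp(-e^{c\sqrt L})$. The torus is covered by $n^C$ such balls, and
$\sum_nn^C\exp(-e^{c\sqrt{\log n}})<\infty$. So almost surely, for all large $n$, every point of $\T^3$
is within $D\bar r$ of a peak.

\bigskip
{\noindent\bf Step 4.~} We claim that almost surely, for all large $h$ and with
$n=\lfloor g(h)\rfloor$,
\begin{equation}\label{E:Gain}
u(t_0)\ge z_h\ \text{ and }\ t_0+N\bar r^{\,2}<T_*\qquad\Longrightarrow\qquad
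u(t_0+N\bar r^{\,2})\ge z_{h+\alpha N/2}.
\end{equation}
For a peak $x_0$, put
\[
\Phi_{x_0}(t,x)=h-1+\alpha\,\frac{t-t_0}{\bar r^{\,2}}+\Psi\Big(\frac{x-x_0}{\bar r}\Big),
\]
where $x-x_0$ is a shortest representative. Let $\Phi$ be the maximum of these functions over all
peaks. It is attained at a nearest peak, so
\[
\Phi\ge h-CD^{1+\nu}+\alpha(t-t_0)/\bar r^{\,2}.
\]
As $D^{1+\nu}=o(N)$, it suffices to show that $u>z_\Phi$ on $[t_0,t_0+N\bar r^{\,2}]$. At time $t_0$ we
have $u\ge z_{\Phi+1}$.

Suppose that $u=z_\Phi$ first occurs at $(t_1,x')$. Let $x_0$ be a peak nearest to $x'$, and put
$y'=(x'-x_0)/\bar r$ and $h'=\Phi(t_1,x')$. Choose a box $(x,r)$ with
\[
\tfrac12\bar r\jb{y'}^{-\nu}<r\le\bar r\jb{y'}^{-\nu},\qquad|x-x'|\le r .
\]
We apply Lemma \ref{L:Contact} at the level $h'$ to
$\varphi(s,y)=\Phi_{x_0}(t_1+r^2s,x+ry)-h'$. By \eqref{E:Profile}, these functions form a bounded
subset of $C^\infty(\mathcal C)$, uniformly in $n$.

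We first check \eqref{E:Sub} with the potential $V_{x_0}$. Write $Y=(x+ry-x_0)/\bar r$, so that
$|Y-y'|\le4$. By \eqref{E:Profile}, \eqref{E:Flat}, \eqref{E:Damp} and $\theta\to0$,
\begin{align*}
&\partial_s\varphi-\Delta\varphi-(1-\theta)|\nabla\varphi|^2-r^2\left[\omega_r(k)+g(k)V_{x_0}\right]\\
&\qquad=\frac{r^2}{\bar r^{\,2}}\Big[\alpha-\Delta\Psi-(1-\theta)|\nabla\Psi|^2
-\bar r^{\,2}\omega_r(k)-\frac{g(k)}nV\Big](Y)
\le-\frac{r^2}{\bar r^{\,2}}\,\alpha\jb Y^{2\nu}\le-c\alpha .
\end{align*}
The family of test functions and the margin $c\alpha$ do not depend on $n$ or $\eta$. We now fix $\eta$
as given by Lemma \ref{L:Contact}.

Next we check \eqref{E:Calm}. Here $\delta=g(h')\sqrt r\le2\bar\delta\sqrt{r/\bar r}$, which tends to
zero. If $\jb{y'}\le L^{2/\nu}$, then $(x,r)$ is one of the boxes in the definition of a peak, so
\eqref{E:Calm} holds with the potential $V_{x_0}$. Otherwise $r\le\bar r/L^2$, and so
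$\delta^2\log(1/r)\to0$. Then \eqref{E:Calm} holds with zero potential, by \eqref{E:Modulus}. In this
case $V_{x_0}$ vanishes on $B(x,3r)$, so \eqref{E:Sub} also holds with zero potential.

In either case Lemma \ref{L:Contact} gives $u(t_1,x')>z_{h'}$. This contradiction proves
\eqref{E:Gain}.

\bigskip
{\noindent\bf Step 5.~} Suppose that $u_0\ge z_{h_0}$, where $h_0$ is so large that \eqref{E:Gain} holds
for all $h\ge h_0$, and suppose that $T_*=\infty$. Each application of \eqref{E:Gain} gains
$\alpha N/2$ levels in time $N\bar r^{\,2}=N\bar\delta^{\,4}/n^4$. By \eqref{E:Flat}, the total time
needed to gain infinitely many levels is at most
\[
C\int_{h_0}^\infty\frac{\ud h}{g(h)^4}\quad\text{in Case A},\qquad
C\int_{h_0}^\infty\frac{\ud h}{g(h)^4(\log g(h))^2}\quad\text{in Case B}.
\]
The first integral is finite because $g'=g\theta\to\infty$ in Case A. The second is finite because
$I<\infty$. So $u$ is unbounded on a bounded time interval, which contradicts $T_*=\infty$. This proves
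(b) with $z_*=z_{h_0}$.
\end{proof}

\end{document}
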